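# A short proof of Nazarov's theorem on rational skew representations of the Yangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazarov proved that the multiplicity space of an irreducible rational $GL_M$-module in an irreducible rational $GL_{N+M}$-module is isomorphic, over the Yangian $\mathrm Y(\mathfrak{gl}_N)$, to the image of an explicit operator $F$ on mixed tensors. We give an elementary proof. Adding one box at a time, we construct an injective intertwiner $\iota$ from the multiplicity space to mixed tensors. A residue of the intertwining relation shows that $\iota\iota^*$ is a positive multiple of $F$. No irreducibility theorem for Yangian modules is used, and the existence of the fusion limit defining $F$ is proved along the way.

## 1. Introduction

### 1.1. Notation

Let $V=\mathbb C^L=A\oplus B$, where $A$ and $B$ are spanned by $N\ge1$ and $M\ge0$ of the standard basis vectors $e_a$. Write $p$ for the coordinate projections $V\to A$ and $V^*\to A^*$.

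For partitions with $\ell(\nu)+\ell(\tilde\nu)\le L$, let $X_{\nu\tilde\nu}$ be the irreducible $GL(V)$-module of highest weight $(\nu_1,\nu_2,\dots,-\tilde\nu_2,-\tilde\nu_1)$. Fix partitions $\mu\subseteq\lambda$ and $\tilde\mu\subseteq\tilde\lambda$ with
$$\ell(\lambda)+\ell(\tilde\lambda)\le L,\qquad \ell(\mu)+\ell(\tilde\mu)\le M .$$
Let $U$ be the irreducible $GL(B)$-module labelled by $(\mu,\tilde\mu)$, and put
$$K_{\nu\tilde\nu}=\operatorname{Hom}_{GL(B)}(U,X_{\nu\tilde\nu}),\qquad K=K_{\lambda\tilde\lambda}.$$

Let $\Omega$ and $\tilde\Omega$ be any standard tableaux of shapes $\lambda/\mu$ and $\tilde\lambda/\tilde\mu$. Denote the contents of their boxes, in order, by $c_1,\dots,c_n$ and $d_1,\dots,d_m$. Put
$$W=(A^*)^{\otimes m}\otimes A^{\otimes n},$$
and label the factors $\bar m,\dots,\bar1,1,\dots,n$ from left to right.

Let $P$ be the flip of two like tensor factors. Let $Q$ be the operator $\xi\otimes v\mapsto\xi(v)\sum_a e_a^*\otimes e_a$ on $A^*\otimes A$ or on $V^*\otimes V$. In both cases set
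$$R(u)=1-\frac Pu,\qquad \bar R(u)=1-\frac{Q}{u+L},\qquad \gamma(u)=\frac{u^2}{u^2-1}.$$
Since $P^2=1$, while $Q^2=LQ$ over $V$ and $Q^2=NQ$ over $A$, we have
$$R(u)^{-1}=\gamma(u)R(-u),\qquad 
\bar R(u)^{-1}=\begin{cases}1+Q/u&\text{over }V,\\ 1+Q/(u+M)&\text{over }A.\end{cases}\tag{1}$$
Subscripts indicate tensor factors. The Yang–Baxter identity, checked by expansion, reads
$$R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v).\tag{2}$$
Finally, for a partition $\nu$ put
$$g_\nu(x)=\prod_{i\ge1}\frac{(x-\nu_i+i)(x+i-1)}{(x-\nu_i+i-1)(x+i)}=\prod_{(i,j)\in\nu}\gamma(x-j+i).\tag{3}$$
The second product telescopes along rows to the first.

### 1.2. The operator $F$

Attach an independent variable $t_j$ to each column $j$, and put $z_k=c_k+t_j$ if $k$ lies in column $j$ of $\Omega$. Let $F_\Omega$ be the value at $t=0$ of the lexicographically ordered product
$$\Psi_n(z_1,\dots,z_n)=\prod_{1\le k<l\le n}^{\longrightarrow}R_{kl}(z_k-z_l).$$
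Lemma 1 shows that this value exists. Define $F_{\tilde\Omega}$ in the same way on the factors $\bar1,\dots,\bar m$. Nazarov's operator on $W$ is
$$F=G_1(c_1)\cdots G_n(c_n)\,F_{\tilde\Omega}F_\Omega,\qquad 
G_k(x)=\bar R_{\bar1k}(x+d_1)\cdots\bar R_{\bar mk}(x+d_m).$$
The denominators in $G_k(c_k)$ are nonzero, since $c_k+d_l+L\ge 2-\ell(\lambda)-\ell(\tilde\lambda)+L\ge2$.

### 1.3. The two Yangian modules

We use the conventions of [N, §§1.4–1.5]. The Yangian $\mathrm Y(\mathfrak{gl}_N)$ is generated by the coefficients of the entries of an $N\times N$ matrix $T(x)=1+O(x^{-1})$, and equally by those of $T(x)^{-1}$. A module $Z$ is therefore described by the action of $T(x)^{-1}$ on $A\otimes Z$. We label this auxiliary factor $0$. Put
$$g(x)=g_\mu(x)\,g_{\tilde\lambda}(-x-M)/g_{\tilde\mu}(-x-M).$$

**The module $W$.** On the evaluation module $A(z)$, the matrix $T(x)$ acts as $R(x-z)$. On the dual $A(z)^*$ it acts as $\gamma(x-z)\bigl(1+Q/(x-z)\bigr)$. On a tensor product it acts as the product of these operators, taken from left to right. We regard $W$ as
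$$A(-d_m-M)^*\otimes\cdots\otimes A(-d_1-M)^*\otimes A(c_1)\otimes\cdots\otimes A(c_n).$$
By (1), (3) and the evenness of $\gamma$, the action on $W$ is
$$T(x)^{-1}\mapsto g(x)^{-1}g_\lambda(x)\,S(x),\qquad S(x)=R_{n0}(c_n-x)\cdots R_{10}(c_1-x)\,G_0(x).\tag{4}$$

**The module $K$.** Let $C=\sum_{a,b}E_{ab}\otimes E_{ba}\in\mathfrak{gl}_L\otimes\mathfrak{gl}_L$. It acts as $P$ on $V\otimes V$ and as $-Q$ on $V^*\otimes V$. For a $GL(V)$-module $X$, define
$$\rho_X(x)=x\,(x-C_{0X})^{-1}\ \text{ on }V\otimes X,\qquad r_X(x)=p_0\,\rho_X(x)\big|_{A\otimes X}.$$
The operator $r_X(x)$ commutes with $GL(B)$. For $X=X_{\lambda\tilde\lambda}$ it therefore induces an operator $r(x)$ on $A\otimes K$. The action on $K$ is
$$T(x)^{-1}\mapsto g(x)^{-1}\,r(x).\tag{5}$$
This is the action of [N, §1.5]. Indeed, the Olshanski homomorphism $\pi_{NM}$ used there sends $T(x)^{-1}$ to the $A$-block of $(1-C/x)^{-1}$, and it is composed with the automorphism $T(x)\mapsto g(x)T(x)$.

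### 1.4. The result

Give $W$ its standard Hermitian inner product.

**Theorem.** *There are a Hermitian inner product on $K$, an injective linear map $\iota:K\to W$ and a number $\kappa>0$ such that*
$$\iota\,r(x)=g_\lambda(x)\,S(x)\,\iota,\tag{I}$$
$$\iota\iota^*=\kappa F.\tag{II}$$
*Consequently $\operatorname{im}F$ is a $\mathrm Y(\mathfrak{gl}_N)$-submodule of $W$, and $\iota:K\to\operatorname{im}F$ is an isomorphism of $\mathrm Y(\mathfrak{gl}_N)$-modules.*

The last sentence is Theorem 1.5 of [N], for all tableaux, with the exact normalization $g(x)$, and including the case $K=0$. It follows at once from the first: by (4) and (5), identity (I) says that $\iota$ is an intertwiner, and (II) gives $\operatorname{im}F=\operatorname{im}\iota\iota^*=\operatorname{im}\iota$.

### 1.5. Previous work and what is new

The polynomial case goes back to Cherednik [C] and is proved in [N2]. Lu and Mukhin [LM] study its super analogue. The only complete proof of the mixed case that I know is Nazarov's [N, §§2–5]. He also indicates, without details, a reduction to the polynomial case.

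Khoroshkin, Nazarov and Shapiro [KNS] realize all irreducible rational Yangian modules as images of intertwiners, using Zhelobenko operators. To deduce the theorem from their work, one would also need the irreducibility and highest weight of $K$, and a comparison of their intertwiner with $F$.

Molev [M] gave a short proof of a version of the fusion procedure for the symmetric group. Bulgakova and Ogievetsky [BO] extended it to generic walled Brauer algebras. Those two papers construct idempotents and do not treat $K$.

The new contribution here is the proof. Its main observation is that $r_X(x)$ has two roles: it gives the Yangian action, and its residues give the operators $jj^*$ for the one-box maps $j$ that make up $\iota$. Hence (II) follows from (I). A direct highest-vector argument gives injectivity. The table compares the two proofs.

| Ingredient of [N] | Replacement |
|---|---|
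| Young's orthogonal form and the quoted fusion theorem (§§2.1–2.3) | Lemma 1 |
| Traceless tensors, their centralizer algebra and the compression formula (§§3.1–3.5) | The residue (12) |
| Nonvanishing of $F$ (§3.6), and irreducibility of $K$ via Olshanski's centralizer theorem [O] | Lemma 3 |
| The subquotient construction (§2.4 and §5) | Lemmas 2 and 4 |

Several ideas are borrowed. Projecting tensors over $V$ to tensors over $A$ is Nazarov's idea, and (II) is a counterpart of his compression formula. Writing a projector as a residue, and the first factorization in Lemma 2, follow [M]. The three-factor cancellation in Lemma 1 is the one used in classical proofs of the fusion procedure, such as [NT, §2].

### 1.6. Facts used

We use complete reducibility, elementary highest weight theory for $GL_L$, and the following textbook facts; see [GW] and [BB].

* **Pieri rule and Casimir eigenvalues.** Let $X$ be irreducible of highest weight $\alpha$. Then $X\otimes V$ is the multiplicity-free sum of the irreducibles whose highest weights are the dominant weights $\alpha+\varepsilon_i$. The operator $C$ acts on them by the distinct scalars $\alpha_i-i+1$.
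* **Branching rule.** The restriction of the irreducible $GL_k$-module of highest weight $\alpha$ to $GL_{k-1}$ is the multiplicity-free sum over the highest weights $\beta$ with $\alpha_i\ge\beta_i\ge\alpha_{i+1}$.
* **Unitarity.** Every finite-dimensional rational $GL_L$-module has a Hermitian inner product with $E_{ab}^*=E_{ba}$.
* **Reduced words.** In a symmetric group, every reduced word extends to one for the longest element. Any two reduced words for the same element are related by braid and commutation moves.

## 2. A recursion for $F$

For $n\ge1$, let $\Omega'$ be $\Omega$ with the box $n$ removed. Let $F'$ and $S'(x)$ be the operators attached to $(\Omega',\tilde\Omega)$. Rename the auxiliary factor of $S'(x)$ as $n$, so that both operators act on $W$.

**Lemma 1.** *The product $\Psi_n(z_1,\dots,z_n)$ is regular at $t=0$. For $n\ge 1$, the function $S'(x)F'$ is regular at $x=c_n$, and its value there is $F$.*

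*Proof.* Transform the word $12\cdots n$ into $n\cdots21$ by repeatedly interchanging two adjacent letters $k,l$ that are in increasing order. At each step write down $R_{kl}(z_k-z_l)$, from left to right. Such sequences of interchanges are the reduced words for the longest permutation, so by (2) they all give the same product.

Moving $1$ to the right, then $2$, and so on, shows that this product is $\Psi_n$. Moving $n$ to the left first gives
$$H(t,x):=\Psi_n(z_1,\dots,z_{n-1},x)=R_{n-1,n}(z_{n-1}-x)\cdots R_{1n}(z_1-x)\,\Psi_{n-1}(z_1,\dots,z_{n-1}).$$
Let $\mathcal O$ be the ring of rational functions of $t$ regular at $0$. By induction, $\Psi_{n-1}(z_1,\dots,z_{n-1})$ has entries in $\mathcal O$. Hence
$$D(x)=H(t,x)\prod_{k<n}(x-z_k)$$
has entries in $\mathcal O[x]$. The $z_k$ are distinct elements of the integral domain $\mathcal O$.

Suppose that $k<n$ and $c_k=c_n$. Then the box $k$ lies northwest of the box $n$ on the same diagonal. So the box directly below $k$ belongs to $\Omega$, and its entry $l$ satisfies $k<l<n$ and $z_l=z_k-1$.

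Choose a sequence of interchanges that reaches a word in which $k,l,n$ are adjacent in this order, and then reverses these three letters. This expresses $H$ as a product with three consecutive factors
$$R_{kl}(1)\,R_{kn}(z_k-x)\,R_{ln}(z_k-1-x).$$
Over $\mathbb C(t)$, the middle one is the only factor of $H$ with a pole at $x=z_k$. The residue of the triple there is
$$(1-P_{kl})P_{kn}(1+P_{ln})=(1-P_{kl})(1+P_{kl})P_{kn}=0 .$$
Hence $D(z_k)=0$.

It follows that $D(x)$ is divisible in $\mathcal O[x]$ by the product of all $x-z_k$ with $k<n$ and $c_k=c_n$. Thus $H$ is regular at $(t,x)=(0,c_n)$ in all its variables jointly. Restricting to $x=z_n$ proves the first assertion. Restricting instead to $t=0$ gives
$$F_\Omega=\Bigl[R_{n-1,n}(c_{n-1}-x)\cdots R_{1n}(c_1-x)\,F_{\Omega'}\Bigr]_{x=c_n}.\tag{6}$$

Now transpose (2) in its third factor, and apply the result to the factors $k,n,\bar l$ for $l=1,\dots,m$ in turn. This gives
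$$R_{kn}(c_k-x)\,G_n(x)\,G_k(c_k)=G_k(c_k)\,G_n(x)\,R_{kn}(c_k-x).$$
Using this for $k=1,\dots,n-1$, and commuting operators that act on disjoint factors, we get
$$S'(x)F'=G_1(c_1)\cdots G_{n-1}(c_{n-1})\,G_n(x)\,F_{\tilde\Omega}\cdot R_{n-1,n}(c_{n-1}-x)\cdots R_{1n}(c_1-x)\,F_{\Omega'} .$$
The second assertion now follows from (6). ∎

## 3. Adding one box

By *duality* we mean twisting all modules by the automorphism $h\mapsto(h^{\mathsf t})^{-1}$, that is, $E_{ab}\mapsto-E_{ba}$. Duality preserves $C$, the subgroup $GL(B)$ and inner products. It interchanges $V$ and $V^*$ via $e_a\leftrightarrow e_a^*$. It also interchanges the two partitions in every label, including that of $U$.

Let $X=X_{\nu\tilde\nu}$. Let $Y$ be the irreducible module whose label is obtained by adding a box of content $c$ to $\nu$ (case $+$) or to $\tilde\nu$ (case $-$). We assume that the new label has at most $L$ rows in total.

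By the Pieri rule and duality, $Y$ is the whole $c$-eigenspace of $C$ in $X\otimes V$ or in $V^*\otimes X$, respectively. Label the new factor $1$ or $\bar1$. Applying $p$ to it gives a $GL(B)$-equivariant map
$$j:Y\to X\otimes A\quad(+),\qquad\qquad j:Y\to A^*\otimes X\quad(-).$$

**Lemma 2.** *On $V\otimes Y$ we have*
$$\rho_Y(x)=\gamma(x-c)\,R_{10}(c-x)\,\rho_X(x)\quad(+),\qquad \rho_Y(x)=\rho_X(x)\,\bar R_{\bar10}(x+c)\quad(-).\tag{7}$$
*On $A\otimes Y$ we have, with $R$ and $\bar R$ now taken over $A$,*
$$j\,r_Y(x)=\gamma(x-c)\,R_{10}(c-x)\,r_X(x)\,j\quad(+),\qquad j\,r_Y(x)=r_X(x)\,\bar R_{\bar10}(x+c)\,j\quad(-).\tag{8}$$

*Proof.* *Case $+$.* On $V\otimes Y$ we have $(x-C_{0X})P_{01}=P_{01}(x-C_{1X})=(x-c)P_{01}$. Therefore
$$x-C_{0Y}=x-C_{0X}-P_{01}=(x-C_{0X})\,R_{10}(x-c)$$
on this invariant subspace. Inverting by (1) gives (7). To obtain (8), apply $p_0p_1$, noting that $p_0p_1$ commutes with $P_{01}$ and that $p_1$ commutes with $\rho_X(x)$.

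*Case $-$.* Invariance of the pairing gives $Q_{\bar10}(C_{0X}+C_{\bar1X})=0$. So on $V\otimes Y$ we have $Q_{\bar10}(x-C_{0X})=(x+c)Q_{\bar10}$, and
$$x-C_{0Y}=x-C_{0X}+Q_{\bar10}=\Bigl(1+\frac{Q_{\bar10}}{x+c}\Bigr)(x-C_{0X}).$$
Inverting by (1) gives (7). To obtain (8), apply $p_0p_{\bar1}$. The projection $p_{\bar1}$ commutes with $\rho_X(x)$. On tensors whose factor $0$ lies in $A$, we have $p_{\bar1}Q^V_{\bar10}=Q^A_{\bar10}\,p_{\bar1}$, where the superscripts distinguish the two versions of $Q$. ∎

**Lemma 3.** *If $\nu\supseteq\mu$ and $\tilde\nu\supseteq\tilde\mu$, then $\ker j$ contains no copy of $U$.*

*Proof.* By duality it suffices to treat case $+$. Let the new box lie in row $i$, so that $c=\nu_i+1-i$. Number the basis so that $B=\langle e_1,\dots,e_M\rangle$.

Write a nonzero $v\in Y$ as $\sum_{b\le s}v_b\otimes e_b$ with $v_s\ne0$, and call $s$ its *last index*. We claim:
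$$\text{if }E_{bs}v=0\text{ for all }b<s\text{ and }E_{ss}v=qv,\quad\text{then}\quad c=q-s.\tag{9}$$
Indeed, the $e_b$-component of $E_{bs}v$ is $E_{bs}v_b+v_s$. Summing over $b\le s$ gives $\sum_bE_{bs}v_b=(q-s)v_s$. The left side is the $e_s$-component of $Cv=cv$, which proves (9).

Let $w$ be a highest vector of $Y$, of weight $\alpha$. The numbers $\alpha_k-k$ are distinct, and $c=\alpha_i-i$. So by (9) the last index of $w$ is $i$.

Suppose that $\ker j=Y\cap(X\otimes B)$ contains a copy of $U$. Let $v$ be a $GL(B)$-highest vector of this copy, with last index $s\le M$. The $s$th coordinate of its weight is at most $\mu_s$, so (9) gives $c\le\mu_s-s$.

The subspace $Y\cap(X\otimes\langle e_1,\dots,e_s\rangle)$ is nonzero and stable under all upper triangular matrices in $GL(V)$. It therefore contains $w$, so $i\le s$. Thus
$$c\le\mu_s-s\le\mu_i-i\le\nu_i-i=c-1,$$
a contradiction. ∎

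The next lemma starts the induction.

**Lemma 4.** *The space $K_{\mu\tilde\mu}$ is one-dimensional. For $X=X_{\mu\tilde\mu}$, the operator $r_X(x)$ acts on $A\otimes K_{\mu\tilde\mu}$ as the scalar $g_\mu(x)$.*

*Proof.* In one step of the branching rule, neither partition of the label can grow. So the only possible chain of labels from $(\mu,\tilde\mu)$ for $GL_L$ to $(\mu,\tilde\mu)$ for $GL_M$ is the constant one. This chain does occur, since each step deletes a zero from the highest weight. Hence $\dim K_{\mu\tilde\mu}=1$.

Starting from the trivial module, add the boxes of $\tilde\mu$ and then those of $\mu$. This embeds $X$ in $(V^*)^{\otimes|\tilde\mu|}\otimes V^{\otimes|\mu|}$. By (7) and (3),
$$\rho_X(x)=g_\mu(x)\,\prod_kR_{k0}\,\prod_l\bar R_{\bar l0}\qquad\text{on }V\otimes X,\tag{10}$$
with one factor for each $k$ and each $l$. Their arguments will not matter.

As a $GL(B)$-module, the ambient tensor space is the direct sum of $Z=(B^*)^{\otimes|\tilde\mu|}\otimes B^{\otimes|\mu|}$ and of mixed tensor powers of $B$ with fewer factors. The latter do not contain $U$, because the absolute values of the coordinates of its highest weight sum to $|\mu|+|\tilde\mu|$. So the copy of $U$ in $X$ lies in $Z$.

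Every $Q_{\bar l0}$ vanishes on $A\otimes Z$. Every nonempty product of distinct $P_{k0}$ sends $A\otimes Z$ to tensors whose factor $0$ lies in $B$, and $p_0$ kills these. So after applying $p_0$ to (10), only the scalar $g_\mu(x)$ remains. ∎

## 4. Proof of the theorem

**Construction of $\iota$.** Start from $X_{\mu\tilde\mu}$, with an inner product satisfying $E_{ab}^*=E_{ba}$. Add the boxes of $\tilde\Omega$ in order, and then those of $\Omega$. Give each new module the inner product it inherits from $V^*\otimes X$ or $X\otimes V$.

Apply the functor $\operatorname{Hom}_{GL(B)}(U,-)$ to the resulting maps $j$, keeping their names. Fix a unitary structure on $U$, and give the Hom spaces the inner product $\operatorname{tr}(f_1^*f_2)$. The functor then commutes with taking adjoints, and with tensoring by $A$ or $A^*$.

By Lemma 4 we may identify $K_{\mu\tilde\mu}$ isometrically with $\mathbb C$. The composite of the maps $j$, each tensored with the identity on the factors already split off, is
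$$\iota:K\longrightarrow(A^*)^{\otimes m}\otimes K_{\mu\tilde\mu}\otimes A^{\otimes n}=W.$$
It is injective by Lemma 3.

**Proof of (I).** Apply (8) once for each box, and then Lemma 4:
$$\iota\,r(x)=\prod_{k=1}^n\gamma(x-c_k)\cdot R_{n0}(c_n-x)\cdots R_{10}(c_1-x)\cdot g_\mu(x)\cdot\bar R_{\bar10}(x+d_1)\cdots\bar R_{\bar m0}(x+d_m)\,\iota .$$
By (3), the right side is $g_\lambda(x)S(x)\,\iota$.

**Proof of (II).** Let $n\ge1$, and suppose that the map $\iota'$ attached to $(\Omega',\tilde\Omega)$ satisfies $\iota'\iota'^*=\kappa'F'$ with $\kappa'>0$. We deduce (II) for $(\Omega,\tilde\Omega)$.

Let $\nu$ be $\lambda$ with the box $n$ removed, and let this box lie in row $i$. Put $X=X_{\nu\tilde\lambda}$ and $c=c_n=\nu_i-i+1$. Then $\iota=(\iota'\otimes1)\,j$, where $j$ is induced by the restriction of $p_n$ to $Y=X_{\lambda\tilde\lambda}\subset X\otimes V$.

The subspace $Y$ is the $c$-eigenspace of the self-adjoint operator $C$. So the orthogonal projector onto $Y$ is $\operatorname{Res}_{x=c}(x-C)^{-1}$, and $jj^*$ is its compression to $X\otimes A$. Renaming the auxiliary factor of $r_X(x)$ as $n$, we get
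$$jj^*=\operatorname*{Res}_{x=c}\,\frac{r_X(x)}{x}.\tag{11}$$
Now use (I) for $\iota'$, writing $\iota'$ also for $\iota'\otimes1$:
$$\iota\iota^*=\operatorname*{Res}_{x=c}\,\frac{\iota'\,r_X(x)\,\iota'^*}{x}
=\operatorname*{Res}_{x=c}\,\frac{g_\nu(x)}{x}\,S'(x)\,\iota'\iota'^*
=\kappa'\operatorname*{Res}_{x=c}\,\frac{g_\nu(x)}{x}\,S'(x)F'.\tag{12}$$
By Lemma 1, $S'(x)F'$ is regular at $c$ with value $F$. By (3),
$$\frac{g_\nu(x)}x=\frac{\prod_{k=1}^{\ell(\nu)}(x-\nu_k+k)}{\prod_{k=1}^{\ell(\nu)+1}(x-\nu_k+k-1)}.$$
At $x=c$, the denominator factor with $k=i$ vanishes. Since $\nu_k>\nu_i$ for $k<i$, the factors with $k<i$ are negative in both numerator and denominator. All other factors are positive. So $g_\nu(x)/x$ has a simple pole at $c$ with positive residue, and (12) gives $\iota\iota^*=\kappa F$ with $\kappa>0$.

It remains to start the induction. For $m=n=0$ we have $\iota\iota^*=1=F$. The step just proved then gives (II) whenever $m=0$, for all $\mu$ and $\tilde\mu$.

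Duality turns the map $\iota$ for $(\varnothing,\tilde\Omega)$ into the map $\iota$ for $(\tilde\Omega,\varnothing)$, with $\mu$ and $\tilde\mu$ interchanged and each factor $\bar l$ renamed $l$. It does the same to $F$. So (II) also holds whenever $n=0$. Induction on $n$ now gives (II) in general. ∎

## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[BO] D. V. Bulgakova and O. Ogievetsky, *Fusion procedure for the walled Brauer algebra*, arXiv:1911.10537.

[C] I. Cherednik, *A new interpretation of Gelfand–Tzetlin bases*, Duke Math. J. 54 (1987), 563–577.

[GW] R. Goodman and N. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.

[KNS] S. Khoroshkin, M. Nazarov and A. Shapiro, *Rational and polynomial representations of Yangians*, J. Algebra 418 (2014), 265–291.

[LM] K. Lu and E. Mukhin, *Jacobi–Trudi identity and Drinfeld functor for super Yangian*, arXiv:2007.15573.

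[M] A. I. Molev, *On the fusion procedure for the symmetric group*, arXiv:math/0612207.

[N] M. Nazarov, *Rational representations of Yangians associated with skew Young diagrams*, Math. Z. 247 (2004), 21–63; arXiv:math/0303014.

[N2] M. Nazarov, *Representations of twisted Yangians associated with skew Young diagrams*, arXiv:math/0207115.

[NT] M. Nazarov and V. Tarasov, *On irreducibility of tensor products of Yangian modules associated with skew Young diagrams*, Duke Math. J. 112 (2002), 343–378.

[O] G. Olshanski, *Extension of the algebra $U(g)$ for infinite-dimensional classical Lie algebras $g$, and the Yangians $Y(gl(m))$*, Soviet Math. Dokl. 36 (1988), 569–573.
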